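\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{Question}{Question}
\numberwithin{equation}{section}

\newcommand{\CN}{\mathbb{C}[\mathbf{N}]}
\newcommand{\barD}{\overline{D}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Smoothness of Mirkovi\'c--Vilonen cycles via flag minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The morphism $\barD$ of Baumann--Kamnitzer--Knutson computes the equivariant multiplicity of a Mirkovi\'c--Vilonen cycle at a distinguished fixed point. In every simply-laced type, we classify the cycles that are smooth at this point. They are exactly those whose basis vector in $\CN$ is a monomial in the flag minors of a single reduced expression of $w_0$. Thus the standard seeds of the cluster algebra $\CN$ are determined by the singularities of Mirkovi\'c--Vilonen cycles. We also give an algorithm in the crystal $B(\infty)$ that decides smoothness. The proof combines a degeneration of tangent spaces along crystal strings, the positivity of the Mirkovi\'c--Vilonen basis, and a reduction to root subsystems of type $A_3$.
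\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\mathbf{G}$ be a simple simply connected complex group of simply-laced type, with maximal unipotent subgroup $\mathbf{N}$. The ring $\CN$ carries two structures of very different origins. It is a cluster algebra \cite{BFZ}, in which each reduced expression $\mathbf{i}$ of the longest element $w_0$ gives a \emph{standard seed}, whose cluster variables $x_1^{\mathbf{i}},\dots,x_N^{\mathbf{i}}$ are flag minors. It also has a basis $(b_Z)$ coming from the geometric Satake correspondence \cite{MV,BKK}, indexed by the Mirkovi\'c--Vilonen (MV) cycles $Z$. An MV cycle of weight $\mu$ is the closure of a subvariety $Z^{\circ}$ of a semi-infinite orbit. A one-parameter subgroup contracts $Z^{\circ}$ onto a torus-fixed point $L_\mu$, which we call the \emph{base point} of $Z$.

Baumann--Kamnitzer--Knutson \cite{BKK} constructed an algebra morphism
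$$\barD:\CN\longrightarrow\mathbb{C}(\alpha_1,\dots,\alpha_n)$$
sending $b_Z$ to the equivariant multiplicity of $Z$ at its base point. When this point is smooth, $\barD(b_Z)$ is the inverse of a product of positive roots. Casbi \cite{Casbi} found that flag minors satisfy a product formula of this kind in types $A_n$ and $D_4$, and raised the question of the smoothness of the corresponding cycles. Casbi and Li \cite{CL} proved the product formula in all simply-laced types, using $q$-characters of quantum affine algebras. They also mention a possible geometric proof based on the smoothness of the cycles of certain flag minors.

Behind these results lies a classification problem: \emph{which MV cycles are smooth at their base point?} For Schubert varieties the analogous problem has well-known solutions \cite{Kumar,CK,BP}. MV cycles, however, are only defined as irreducible components of certain intersections, and no equations for them are known in general. The purpose of this paper is to solve the problem.

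\begin{theorem}[cf.\ Section~\ref{secproofs}]\label{main1}
For an MV cycle $Z$ of simply-laced type, the following are equivalent.
\begin{enumerate}
\item[(a)] The variety $Z$ is smooth at its base point.
\item[(b)] The variety $Z^{\circ}$ is an affine space.
\item[(c)] There is a reduced expression $\mathbf{i}$ of $w_0$ such that $b_Z$ is a monomial in $x_1^{\mathbf{i}},\dots,x_N^{\mathbf{i}}$.
\end{enumerate}
Moreover, every monomial as in {\rm (c)} belongs to the MV basis.
\end{theorem}

So smoothness recognizes both the flag minors and the way they are grouped into standard seeds. In type $A$, it amounts to the strong separation of Leclerc--Zelevinsky \cite{LZ}.

Our second result makes the criterion effective. It only involves the functions $\eps_i,\eps_i^*$ and the operators $\tilde e_i$ of the crystal $B(\infty)$. Call an index $i$ \emph{admissible} for a basis vector $b$ of weight $-\nu$ if
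\begin{equation}\label{admissible}
\eps_i(b)>0\qquad\text{and}\qquad \eps_i(b)+\eps_i^*(b)=(\nu,\alpha_i).
\end{equation}

\begin{theorem}[cf.\ Section~\ref{secproofs}]\label{main2}
Start from $b=b_Z$. As long as $b$ has an admissible index $i$, choose one and replace $b$ by $\tilde e_i^{\,\eps_i(b)}b$. Whatever the choices, $Z$ is smooth at its base point if and only if this process ends with $b=1$.
\end{theorem}

The substance of Theorem~\ref{main1} is the implication (a)$\Rightarrow$(c), and to our knowledge it is new. The reverse implication is elementary and has several precursors. Single flag minors lie in every biperfect basis \cite[Remark 2.10]{BKK}, and their cycles are Schubert varieties in the affine Grassmannian. Monomials as in (c) lie in the dual canonical basis by work of Caldero \cite{Caldero}. They were shown to lie in the MV basis by Baumann--Gaussent--Littelmann \cite[Proposition 7.2]{BGL}, under a condition on $\mathbf{i}$.

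We prove (a)$\Rightarrow$(c) by induction along the crystal. In Section~\ref{sectangent} we let the tangent spaces of $Z$ degenerate along a curve through the base point. This adapts Peterson's translation of tangent spaces, developed for Schubert varieties by Carrell--Kuttler \cite{CK}. It shows that smoothness passes from $b$ to $\tilde e_i^{\,\eps_i(b)}b$, and it determines the tangent weights of a smooth cycle. These weights are then constrained in two ways. Positivity of the MV basis gives a global constraint. Restriction to root subsystems of type $A_3$, in the spirit of Billey--Postnikov \cite{BP}, gives local ones. Together they force an admissible index to exist.

Our results concern smoothness, which is strictly stronger than the product formula for $\barD$ (Example~\ref{example}). We do not classify the basis vectors that merely satisfy a product formula, and we do not treat the non-simply-laced types.

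The paper is organized as follows. Section~\ref{secreminders} recalls what we need about the MV basis. Section~\ref{secflag} describes the cycles of monomials in flag minors. Section~\ref{sectangent} studies tangent spaces, and Section~\ref{secA3} carries out the reduction to type $A_3$. The main theorems are proved in Section~\ref{secproofs}. Section~\ref{secappl} contains applications and two questions.

\section{The Mirkovi\'c--Vilonen basis}\label{secreminders}

\subsection{Coordinate rings and flag minors}

Let $I$, $W$, $P$ and $\Phi_+\subset\Phi$ be the set of Dynkin vertices, the Weyl group, the weight lattice and the (positive) roots of $\mathbf{G}$, and let $N=\sharp\Phi_+$. We write $\alpha_i$ and $\omega_i$ for the simple roots and fundamental weights. The invariant form is normalized by $(\alpha_i,\alpha_i)=2$. The dominant $W$-conjugate of $\gamma\in P$ is denoted by $\gamma^+$, and $[x]_+=\max(x,0)$.

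Each Chevalley generator $e_i$ acts on $\CN$ by two locally nilpotent derivations, $f\mapsto e_if$ and $f\mapsto fe_i$. The left and right actions commute. For $f\neq0$ set
$$\eps_i(f)=\max\{k\mid e_i^kf\ne0\},\qquad \eps_i^*(f)=\max\{k\mid fe_i^k\neq0\},\qquad \eps^*(f)=\sum_i\eps_i^*(f)\,\omega_i .$$
These functions are additive on products, and $\eps^*(f)=0$ only for constants. By the Leibniz rule, the operation $f\mapsto e_i^{(\eps_i(f))}f$ is multiplicative.

For dominant $\lambda$, pairing with the highest weight covector gives an $\mathbf{N}$-equivariant embedding $\Psi_\lambda:V(\lambda)\to\CN$. A nonzero $f$ lies in its image if and only if $\lambda-\eps^*(f)$ is dominant. For $\gamma\in P$, let $\Delta_\gamma$ be the image under $\Psi_{\gamma^+}$ of the normalized extremal vector of weight $\gamma$. It has weight $\gamma-\gamma^+$, and $\Delta_\gamma=1$ if $\gamma$ is dominant. We have $\Delta_{\gamma+\gamma'}=\Delta_\gamma\Delta_{\gamma'}$ when $\gamma$ and $\gamma'$ lie in a common closed Weyl chamber. Moreover
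\begin{equation}\label{extremal}
\eps_i(\Delta_\gamma)=[-(\gamma,\alpha_i)]_+,\qquad e_i^{(k)}\Delta_\gamma=\Delta_{s_i\gamma}\quad\text{if } k=-(\gamma,\alpha_i)\ge0 .
\end{equation}

The \emph{flag minors} are the $\Delta_\gamma$ with $\gamma\in W\omega_j\setminus\{\omega_j\}$ and $j\in I$. Such a minor has $\eps^*(\Delta_\gamma)=\omega_j$. It is therefore irreducible in the polynomial ring $\CN$, and its weight then determines $\gamma$. Hence \emph{a product of flag minors determines its factors}.

For a reduced expression $\mathbf{i}=(i_1,\dots,i_N)$ of $w_0$, put
$$w_k=s_{i_1}\cdots s_{i_k},\qquad \beta_k=w_{k-1}\alpha_{i_k},\qquad x_k^{\mathbf{i}}=\Delta_{w_k\omega_{i_k}}.$$
The orders $\beta_1\prec\dots\prec\beta_N$ obtained in this way are exactly the convex orders on $\Phi_+$ \cite{Papi}. A \emph{flag monomial} is a monomial in $x_1^{\mathbf{i}},\dots,x_N^{\mathbf{i}}$ for a single $\mathbf{i}$.

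\subsection{MV cycles}

Let $\OO=\mathbb{C}[[z]]$ and $\KK=\mathbb{C}((z))$, and let $Gr=\mathbf{G}^\vee(\KK)/\mathbf{G}^\vee(\OO)$ be the affine Grassmannian of the Langlands dual group. We identify the roots of $\mathbf{G}^\vee$ with $\Phi$. For $\beta\in\Phi_+$, let $x_\beta$ and $y_\beta$ be the root subgroups of $\mathbf{G}^\vee$ for $\beta$ and $-\beta$, and write $y_\beta(a)=\exp(af_\beta)$. The $y_\beta$ generate a unipotent group $\mathbf{N}^\vee_-$, normalized by the maximal torus $\mathbf{T}^\vee$.

For $\mu\in P$, let $L_\mu\in Gr$ be the class of $z^\mu$, and let $S^\mu=\mathbf{N}_-^\vee(\KK)L_\mu$. For dominant $\lambda$, let $Gr^\lambda=\mathbf{G}^\vee(\OO)L_\lambda$. An \emph{MV cycle of type $\lambda$ and weight $\mu$} is an irreducible component $Z$ of $\overline{Gr^\lambda\cap S^\mu}$. Its dimension is the height of $\lambda-\mu$ \cite{MV}. We set $Z^\circ=Z\cap S^\mu$. This is an open subset of $Z$ containing the base point $L_\mu$.

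\begin{thm}[\cite{BKK}]\label{thmBKK}
There is a basis $\BB$ of $\CN$ with the following properties.
\begin{enumerate}
\item For each $\lambda$ and $\mu$, the space $\Psi_\lambda(V(\lambda)_\mu)$ is spanned by a subset of $\BB$, whose elements $b_Z$ are indexed by the MV cycles $Z$ of type $\lambda$ and weight $\mu$. Cycles $Z_1,Z_2$ of types $\lambda_1,\lambda_2$ give the same vector if and only if $z^{-\lambda_1}Z_1=z^{-\lambda_2}Z_2$.
\item The basis $\BB$ is biperfect. In particular, $\{b\in\BB\mid\eps_i(b)\le k\}$ spans the kernel of $e_i^{k+1}$. The map $b\mapsto e_i^{(k)}b=\tilde e_i^{\,k}b$ is a bijection from $\{b\in\BB\mid\eps_i(b)=k\}$ onto $\{b\in\BB\mid\eps_i(b)=0\}$, with inverse $\tilde f_i^{\,k}$.
\item The structure constants of the product, and of the action of each $e_i$, are nonnegative integers.
\end{enumerate}
\end{thm}

We say that $b_Z$ is \emph{smooth} if $Z$ is smooth at its base point. By (1), this does not depend on the type chosen for $Z$.

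\subsection{Crystal operators on cycles}

Let $\mathbf{L}_i\subset\mathbf{G}^\vee$ be the Levi subgroup with roots $\pm\alpha_i$. Let $\mathbf{U}_i$ be the group generated by the $y_\beta$ with $\beta\neq\alpha_i$. The following description of the crystal is due to Braverman--Gaitsgory. See \cite[\S3]{BG} and \cite[\S3]{BaG}, and \cite[\S5]{BKK} for its agreement with the crystal of $\BB$.

\begin{thm}\label{thmBG}
Let $Z'$ be an MV cycle of type $\lambda$ and weight $\mu'$ with $\eps_i(b_{Z'})=0$, and let $\ell=(\mu',\alpha_i)$. Then $Z'^\circ\subset\mathbf{U}_i(\KK)L_{\mu'}$. For $0\le k\le\ell$ and $\mu=\mu'-k\alpha_i$, the closure of
$$\bigcup\,\{\,gZ'^\circ\mid g\in\mathbf{L}_i(\OO),\ gL_{\mu'}\in S^\mu\,\}$$
is an MV cycle $\tilde f_i^{\,k}Z'$ of type $\lambda$ and weight $\mu$, with basis vector $\tilde f_i^{\,k}b_{Z'}$. Every MV cycle of type $\lambda$ arises in this way.
\end{thm}

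Each set $gZ'^\circ$ in this union lies in $S^\mu$, because $g$ normalizes $\mathbf{U}_i(\KK)$.

\subsection{The morphism $\barD$}

For $f\in\CN$, set
$$\barD(f)=\sum_{(j_1,\dots,j_d)}\frac{(e_{j_d}\cdots e_{j_1}f)(1)}{\alpha_{j_1}(\alpha_{j_1}+\alpha_{j_2})\cdots(\alpha_{j_1}+\dots+\alpha_{j_d})}.$$
Conventions in the literature differ by a sign and by the reversal of words. By \cite[Lemma 8.3 and Corollary 10.6]{BKK}, $\barD$ is an algebra morphism, and $\barD(b_Z)$ is the equivariant multiplicity of $Z$ at its base point. We will use two consequences.

\begin{enumerate}
\item[(D1)] For $b\in\BB$, the function $\barD(b)$ is positive when all $\alpha_i$ are positive. This follows from Theorem~\ref{thmBKK}(3).
\item[(D2)] If $b_Z$ is smooth and $-\beta$ has multiplicity $m_\beta$ in the tangent space at the base point, then $\barD(b_Z)=\prod_\beta\beta^{-m_\beta}$. This follows from \cite[Theorem 4.2]{Brion}.
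\end{enumerate}

\section{Flag monomials and their cycles}\label{secflag}

\begin{defn}
A weight $\gamma$ is \emph{adapted} to a convex order if $(\gamma,\cdot)$ is nonpositive on an initial segment of $\Phi_+$ and nonnegative on its complement. A sequence of weights $\gamma_1,\dots,\gamma_s$ is \emph{monotone} if, for all $p<q$ and all $\beta\in\Phi_+$,
$$(\gamma_p,\beta)<0\ \Longrightarrow\ (\gamma_q,\beta)\le0 .$$
\end{defn}

A weight is adapted to the order of $\mathbf{i}$ if and only if it equals $w_k\lambda$ for some $0\le k\le N$ and some dominant $\lambda$. Each $\Delta_{w_k\omega_j}$ is equal to $1$ or to one of the $x_l^{\mathbf{i}}$. Hence the flag monomials are exactly the products $\prod_p\Delta_{\gamma_p}$ in which all $\gamma_p$ are adapted to a common convex order.

\begin{lemma}\label{lemmonotone}
A finite family of weights is adapted to a common convex order if and only if it can be arranged in a monotone sequence.
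\end{lemma}

\begin{proof}
An adapted family becomes monotone when it is sorted by the lengths of the initial segments.

Conversely, let $\gamma_1,\dots,\gamma_s$ be monotone and let $\rho$ be regular dominant. Let $u_p\in W$ index the chamber containing $\gamma_p+\epsilon\gamma_{p-1}+\dots+\epsilon^{p-1}\gamma_1+\epsilon^p\rho$ for small $\epsilon>0$. Then $\gamma_p=u_p\gamma_p^+$. A positive root $\beta$ is negative on this chamber if and only if the last nonzero term of $(\gamma_1,\beta),\dots,(\gamma_p,\beta)$ exists and is negative. By monotonicity, these sets of roots increase with $p$. So the $u_p$ form a chain in the weak order, and are prefixes of one reduced expression of $w_0$.
\end{proof}

For $m\ge0$, let $U_\beta[m]$ be the set of all $y_\beta(a_1z^{-1}+\dots+a_mz^{-m})$ with $a_j\in\mathbb{C}$. For any order on $\Phi_+$, multiplication identifies $\prod_\beta y_\beta(z^{-1}\mathbb{C}[z^{-1}])$ with $S^0$. In particular, any product $\prod_\beta U_\beta[m_\beta]\,L_0$ is a closed subvariety of $S^0$ isomorphic to $\mathbb{A}^{\sum m_\beta}$.

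\begin{prop}\label{propflag}
Let $\gamma_1,\dots,\gamma_s$ be adapted to $\beta_1\prec\dots\prec\beta_N$, and put
$$\lambda=\sum_p\gamma_p^+,\qquad\mu=\sum_p\gamma_p,\qquad m_\beta=\sum_p[-(\gamma_p,\beta)]_+ .$$
Then $\prod_p\Delta_{\gamma_p}=b_Z$ for an MV cycle $Z$ of type $\lambda$ and weight $\mu$, and
\begin{equation}\label{cell}
z^{-\mu}Z^\circ=U_{\beta_1}[m_{\beta_1}]\cdots U_{\beta_N}[m_{\beta_N}]\,L_0 .
\end{equation}
In particular $b_Z$ is smooth, and $\barD(b_Z)=\prod_\beta\beta^{-m_\beta}$.
\end{prop}

\begin{proof}
We argue by induction on the largest $q$ such that $m_{\beta_q}\ne0$. If there is no such $q$, then all $\gamma_p$ are dominant and $Z=\{L_\lambda\}$.

Otherwise, discard the dominant $\gamma_p$. By Theorem~\ref{thmBKK}(1), this only changes $Z$ by a translation. Write $\beta_1=\alpha_i$. The remaining weights are adapted and not dominant, so they satisfy $(\gamma_p,\alpha_i)\le0$. The weights $s_i\gamma_p$ are therefore adapted to the convex order $s_i\beta_2\prec\dots\prec s_i\beta_N\prec\alpha_i$. By induction, $\prod_p\Delta_{s_i\gamma_p}=b_{Z'}$ for a cycle $Z'$ of type $\lambda$ and weight $s_i\mu$. We have $\eps_i(b_{Z'})=0$ by \eqref{extremal}.

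Put $\ell=-(\mu,\alpha_i)=m_{\alpha_i}$ and $Z=\tilde f_i^{\,\ell}Z'$. Both $b_Z$ and $\prod_p\Delta_{\gamma_p}$ lie in $\Psi_\lambda(V(\lambda)_\mu)$, and $e_i^{(\ell)}$ sends both to $b_{Z'}$. Since $e_i^{(\ell)}$ is injective on $V(\lambda)_\mu$, they are equal.

Let $\dot s_i\in\mathbf{L}_i$ lift $s_i$. By Theorem~\ref{thmBG}, $Z^\circ$ contains $y_{\alpha_i}(\OO)\,\dot s_iZ'^\circ$. Since $z^{-\mu}y_{\alpha_i}(\OO)z^\mu=y_{\alpha_i}(z^{-\ell}\OO)$, the left side of \eqref{cell} contains the right side. The latter is closed, of dimension $\ell+\dim Z'=\dim Z$. As $Z^\circ$ is irreducible, equality holds.
\end{proof}

\begin{lemma}\label{lemreflect}
Let $b'=\prod_p\Delta_{\gamma_p}$, where the $\Delta_{\gamma_p}$ are flag minors and the sequence $(\gamma_p)$ is monotone. Assume that $\eps_i(b')=0$, and put $\ell=\sum_p(\gamma_p,\alpha_i)$. Let $k>0$ and $b=\tilde f_i^{\,k}b'$. Then $i$ is admissible for $b$ if and only if $k\ge\ell$. In this case $b$ is the flag monomial
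$$b=\Delta_{s_i\omega_i}^{\,k-\ell}\prod_p\Delta_{s_i\gamma_p}.$$
\end{lemma}

\begin{proof}
Let $-\nu$ be the weight of $b$. As $\eps^*(b')=\sum_p\gamma_p^+$, we have
$$\ell=\eps_i^*(b')-(\nu,\alpha_i)+2k.$$
Since $b'=e_i^{(k)}b$, we also have $\eps_i^*(b')\le\eps_i^*(b)$. So \eqref{admissible} implies $\ell\le k$.

Suppose now that $k\ge\ell$. All $(\gamma_p,\alpha_i)$ are nonnegative by \eqref{extremal}. Insert $k-\ell$ copies of $\omega_i$ at the start of the sequence, and apply $s_i$ to every term. The result is monotone, because $s_i$ permutes $\Phi_+\setminus\{\alpha_i\}$ and all new terms are nonpositive on $\alpha_i$. So the displayed product lies in $\BB$, by Lemma~\ref{lemmonotone} and Proposition~\ref{propflag}. It has $\eps_i=k$, and $e_i^{(k)}$ sends it to $b'$. Hence it equals $b$. Finally $\eps_i^*(b)=\eps_i^*(b')+k-\ell=(\nu,\alpha_i)-k$, so $i$ is admissible.
\end{proof}

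\section{Tangent spaces along a crystal string}\label{sectangent}

Let $Z$ be an MV cycle of weight $\mu$, and let $\widetilde T(Z)$ be the space of all $\xi\in\mathfrak{n}_-^\vee(\KK)$ such that $\xi\cdot L_\mu$ lies in the Zariski tangent space $T_{L_\mu}Z$. The connected group $\mathbf{T}^\vee(\OO)$ preserves $Z$ and fixes $L_\mu$. Therefore
$$\widetilde T(Z)=\bigoplus_{\beta\in\Phi_+}z^{-(\mu,\beta)-m_\beta(Z)}\,\OO f_\beta ,$$
where $m_\beta(Z)\ge0$ is the multiplicity of $-\beta$ in $T_{L_\mu}Z$. We have $\sum_\beta m_\beta(Z)\ge\dim Z$, with equality if and only if $b_Z$ is smooth.

From now on we fix $i\in I$ and write
$$\alpha=\alpha_i,\qquad R=\{\beta\in\Phi_+\mid(\beta,\alpha)=-1\},\qquad \Phi_+^\perp=\{\delta\in\Phi_+\mid(\delta,\alpha)=0\}.$$
Then $\Phi_+$ is the disjoint union of $\{\alpha\}$, $\Phi_+^\perp$, $R$ and $R+\alpha$.

\begin{prop}\label{proptangent}
Let $Z=\tilde f_i^{\,k}Z'$ be as in Theorem~\ref{thmBG}. Write $m_\beta=m_\beta(Z)$ and $m'_\beta=m_\beta(Z')$, and put $a_\beta=m'_\beta-m'_{\beta+\alpha}$ for $\beta\in R$. If $b_Z$ is smooth, then $b_{Z'}$ is smooth, and for all $\delta\in\Phi_+^\perp$ and $\beta\in R$ we have
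\begin{equation}\label{tangent}
m_\alpha=k,\quad m_\delta=m'_\delta,\quad m_\beta=m'_\beta-\min(k,a_\beta),\quad m_{\beta+\alpha}=m'_{\beta+\alpha}+\min(k,a_\beta).
\end{equation}
\end{prop}

\begin{proof}
We show that, for arbitrary $Z$, the relations \eqref{tangent} hold with $\ge$ in place of $=$. This is enough. Indeed $m'_\alpha=0$ by Theorem~\ref{thmBG}, so summing gives
$$\sum m_\beta\ \ge\ k+\sum m'_\beta\ \ge\ k+\dim Z'=\dim Z .$$
If $b_Z$ is smooth, all these inequalities are equalities.

Put $r=\ell-k$, so that $(\mu,\alpha)=r-k$. For $s\in\mathbb{C}^\times$, let $g_s=x_\alpha(s^{-1}z^r)\in\mathbf{L}_i(\OO)$. A computation with $2\times2$ matrices gives
$$g_sL_{\mu'}=y_\alpha(sz^{-r})L_\mu=:P_s .$$
By Theorem~\ref{thmBG}, $g_sZ'^\circ\subset Z^\circ$. So $s\mapsto P_s$ extends to a curve in $Z^\circ$ with $P_0=L_\mu$. Its tangent vector at $0$ shows that $z^{-r}f_\alpha\in\widetilde T(Z)$. Hence $m_\alpha\ge k$.

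Let $\Lambda_s=\mathrm{Ad}(g_s)\bigl(\widetilde T(Z')\cap\mathrm{Lie}\,\mathbf{U}_i(\KK)\bigr)$. This is an $\OO$-module, and $\xi\cdot P_s\in T_{P_s}Z$ for all $\xi\in\Lambda_s$. The variety $Z^\circ$ lies in a smooth finite-dimensional piece of $S^\mu$, and the union of its Zariski tangent spaces is closed in the tangent bundle of that piece. Consequently:
\begin{center}
\emph{if $\xi_s$ is polynomial in $s$ and $\xi_s\in\Lambda_s$ for $s\ne0$, then $\xi_0\in\widetilde T(Z)$.}
\end{center}

Write $c_\beta=(\mu,\beta)+m_\beta$ and $c'_\beta=(\mu',\beta)+m'_\beta$ for $\beta\in\Phi_+$. For $\delta\in\Phi_+^\perp$, the element $g_s$ fixes $f_\delta$. So $c_\delta\ge c'_\delta$, that is, $m_\delta\ge m'_\delta$.

Let $\beta\in R$, and normalize $f_\beta$ so that $\mathrm{Ad}(x_\alpha(a))f_{\beta+\alpha}=f_{\beta+\alpha}+af_\beta$. Then $\Lambda_s$ contains
$$u=z^{-c'_\beta}f_\beta\qquad\text{and}\qquad v_s=z^{-c'_{\beta+\alpha}}\bigl(f_{\beta+\alpha}+s^{-1}z^rf_\beta\bigr).$$
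Since $c'_{\beta+\alpha}-c'_\beta=\ell-a_\beta$, we have
$$v_s=z^{-c'_{\beta+\alpha}}f_{\beta+\alpha}+s^{-1}z^{\,a_\beta-k}\,u .$$

If $a_\beta\ge k$, then $\Lambda_s$ contains $u$ and $z^{-c'_{\beta+\alpha}}f_{\beta+\alpha}$. Thus $c_\beta\ge c'_\beta$ and $c_{\beta+\alpha}\ge c'_{\beta+\alpha}$.

If $a_\beta<k$, then $sv_s$ tends to $z^{a_\beta-k}u$ as $s\to0$. Moreover $z^{k-a_\beta}v_s-s^{-1}u=z^{k-a_\beta-c'_{\beta+\alpha}}f_{\beta+\alpha}$ lies in $\Lambda_s$. Thus $c_\beta\ge c'_\beta+(k-a_\beta)$ and $c_{\beta+\alpha}\ge c'_{\beta+\alpha}-(k-a_\beta)$.

Finally $(\mu,\beta)=(\mu',\beta)+k$ and $(\mu,\beta+\alpha)=(\mu',\beta+\alpha)-k$. In both cases we obtain the required inequalities.
\end{proof}

Since $i$ is arbitrary, we obtain the following.

\begin{corollary}\label{cortangent}
If $b_Z$ is smooth, then for every $j\in I$ the vector $\tilde e_j^{\,\eps_j(b_Z)}b_Z$ is smooth, and $m_{\alpha_j}(Z)=\eps_j(b_Z)$.
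\end{corollary}

\section{Restriction to root subsystems of type $A_3$}\label{secA3}

We now consider the following situation.

\medskip
\noindent\textbf{(S)} \emph{The sequence $\gamma_1,\dots,\gamma_s$ is monotone, with $\ell_p:=(\gamma_p,\alpha)\ge0$ for all $p$. The cycle $Z'$ is attached to it by Proposition~\ref{propflag}, and $\ell=\sum_p\ell_p$. The integer $k$ satisfies $0<k<\ell$, and $Z=\tilde f_i^{\,k}Z'$ is smooth at its base point.}
\medskip

We keep the notation of Proposition~\ref{proptangent}. By Proposition~\ref{propflag}, for $\beta\in R$ we have $a_\beta=\sum_pa_\beta(p)$, where
\begin{equation}\label{abeta}
a_\beta(p)=[-(\gamma_p,\beta)]_+-[-(\gamma_p,\beta+\alpha)]_+=\min\bigl(\ell_p,\,[-(\gamma_p,\beta)]_+\bigr).
\end{equation}
We call $\beta\in R$ \emph{small} if $a_\beta\le k$, and \emph{large} if $a_\beta>k$.

\begin{prop}\label{propA3}
Assume {\rm (S)}, and let $\beta,\beta'\in R$ be distinct.
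\begin{enumerate}
\item If $\beta$ is small and $\beta'$ is large, then $a_\beta(p)\le a_{\beta'}(p)$ for all $p$.
\item If $\beta$ and $\beta'$ are small and orthogonal, then $(\gamma_p,\alpha+\beta+\beta')>0$ for some $p$.
\end{enumerate}
\end{prop}

The proof rests on the explicit form of $\BB$ for $SL_4$. For a subset $J\subset\{1,2,3,4\}$, let $\Delta_J$ be the minor of a unitriangular matrix on the first $\sharp J$ rows and the columns $J$.

\begin{lemma}\label{lemSL4}
For $\mathbf{G}=SL_4$, every smooth element of $\BB$ is a product of flag minors.
\end{lemma}

\begin{proof}
In type $A_3$ there is only one biperfect basis \cite[\S2]{BKK}. By Berenstein--Zelevinsky \cite{BZ}, its elements are monomials in the eleven flag minors and in one more element, $y=\Delta_3\Delta_{124}-\Delta_4$. By Proposition~\ref{propflag}, $\barD$ sends each flag minor to an inverse product of roots. Writing $\theta=\alpha_1+\alpha_2+\alpha_3$, we find
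$$\barD(y)=\frac1{\alpha_2(\alpha_1+\alpha_2)\alpha_3}-\frac1{\alpha_3(\alpha_2+\alpha_3)\theta}=\frac{\alpha_1+2\alpha_2+\alpha_3}{\alpha_2(\alpha_1+\alpha_2)(\alpha_2+\alpha_3)\theta}.$$
The numerator is not proportional to a root. By (D2), $y$ cannot occur in a smooth monomial.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{propA3}}]
\textbf{Step 1: reduction to $SL_4$.} The only positive root in the plane of $\alpha$ and $\beta$ that pairs to $-1$ with $\alpha$ is $\beta$. So $\alpha,\beta,\beta'$ are linearly independent, and the roots in their span form an irreducible system $\Phi'$ of rank $3$, necessarily of type $A_3$. The root $\alpha$ is simple for $\Phi'_+=\Phi'\cap\Phi_+$.

Let $\mathbf{M}\supset\mathbf{L}_i$ be the Levi subgroup of $\mathbf{G}^\vee$ with root system $\Phi'$. Each component of its affine Grassmannian embeds in $Gr$, and is identified with a component of the affine Grassmannian of $PGL_4$.

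Choose a convex order to which all $\gamma_p$ are adapted. It induces a convex order on $\Phi'_+$, and the restrictions of the $\gamma_p$ to $\Phi'$ are adapted to that order. Let $Y'$ be the MV cycle of $\mathbf{M}$ attached to these restrictions by Proposition~\ref{propflag}, and let $Y=\tilde f_\alpha^{\,k}Y'$. Formula \eqref{cell} shows that $Y'^\circ\subset Z'^\circ$. Theorem~\ref{thmBG}, applied to both groups, then gives $Y\subset Z$.

All weights of $T_{L_\mu}Y$ lie in $-\Phi'_+$. Using \eqref{tangent} for $Z$, we get
$$\dim T_{L_\mu}Y\ \le\sum_{\eta\in\Phi'_+}m_\eta\ =\ k+\sum_{\eta\in\Phi'_+}m'_\eta\ =\ k+\dim Y'\ =\ \dim Y .$$
So $Y$ is smooth at its base point. Thus (S) holds for $SL_4$, with the same numbers $\ell_p$, $a_\beta(p)$ and $a_{\beta'}(p)$. We may therefore assume that $\mathbf{G}=SL_4$.

\smallskip
\textbf{Step 2: the case of $SL_4$.} Write $\gamma_p=u_p\gamma_p^+$ with $u_p\in W$, and expand $\gamma_p^+$ as a sum of fundamental weights. This expresses $\gamma_p$ as a sum of minuscule weights lying in one closed chamber, which we call its \emph{pieces}. Let $(\eta_x)_{x\in X}$ be the family of all pieces of all the $\gamma_p$. Then $b_{Z'}=\prod_x\Delta_{\eta_x}$ and $(\eta_x,\alpha)\in\{0,1\}$. The set $X_+=\{x\mid(\eta_x,\alpha)=1\}$ has $\ell$ elements. Put
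$$A_\beta=\{x\in X_+\mid(\eta_x,\beta)=-1\},$$
and define $A_{\beta'}$ likewise. The middle term of \eqref{abeta} is additive on a closed chamber. So $a_\beta(p)$ is the number of pieces of $\gamma_p$ that belong to $A_\beta$, and $a_\beta=\sharp A_\beta$.

By Lemma~\ref{lemSL4}, $b_Z$ is a product of flag minors. It lies in the image of $\Psi_\lambda$, where $\lambda=\sum_x\eta_x^+$. After inserting factors $\Delta_{\omega_j}=1$, we can thus write $b_Z=\prod\Delta_\zeta$ with minuscule weights $\zeta$ such that $\sum\zeta^+=\lambda$. Applying $e_i^{(k)}$ reflects the $k$ weights $\zeta$ that are negative on $\alpha$, and produces $b_{Z'}$. By unique factorization, there is a subset $K\subset X_+$ with $k$ elements such that
$$b_Z=\prod_{x\in K}\Delta_{s_i\eta_x}\prod_{x\notin K}\Delta_{\eta_x}.$$
Apply $\barD$ and compare the exponents of $\beta$, using Proposition~\ref{propflag} and (D2). This gives $m_\beta=m'_\beta-\sharp(K\cap A_\beta)$. By \eqref{tangent},
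$$\sharp(K\cap A_\beta)=\min(\sharp K,\sharp A_\beta).$$
So $A_\beta\subset K$ if $\beta$ is small, and $K\subset A_\beta$ if $\beta$ is large. The same holds for $\beta'$.

In case (1) we obtain $A_\beta\subset A_{\beta'}$, which gives the claim.

In case (2), choose $x\in X_+\setminus K$, which is possible since $k<\ell$. Then $x\notin A_\beta\cup A_{\beta'}$, so $\eta_x$ is positive on the root $\alpha+\beta+\beta'$. Let $\gamma_p$ be the weight having $\eta_x$ as a piece. All pieces of $\gamma_p$ lie in one closed chamber, so $\gamma_p$ is positive on this root as well.
\end{proof}

\section{Proofs of the main results}\label{secproofs}

In Lemma~\ref{lemlarge} and Proposition~\ref{propkey} we assume (S), and we assume in addition that \emph{every $\Delta_{\gamma_p}$ is a flag minor}. In particular no $\gamma_p$ is dominant. We write $b=b_Z$ and $b'=b_{Z'}$. The first statement is the global constraint coming from positivity.

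\begin{lemma}\label{lemlarge}
There is a large root.
\end{lemma}

\begin{proof}
Put $r=\ell-k>0$ and $x=\Delta_{s_i\omega_i}$, so that $\barD(x)=1/\alpha$. By Lemma~\ref{lemreflect},
$$b'':=\tilde f_i^{\,\ell}b'=\prod_p\Delta_{s_i\gamma_p}.$$
Suppose that every root in $R$ is small. Then \eqref{tangent} gives $m_\eta=m'_{s_i\eta}$ for all positive roots $\eta\ne\alpha$. By (D2) and Proposition~\ref{propflag}, it follows that $\barD(bx^r)=\barD(b'')$.

By Theorem~\ref{thmBKK}(3), $bx^r$ is a nonnegative combination of elements of $\BB$. It satisfies $\eps_i(bx^r)=\ell$ and $e_i^{(\ell)}(bx^r)=b'$. By Theorem~\ref{thmBKK}(2), $b''$ occurs in it with coefficient $1$. So $bx^r-b''$ is a nonnegative combination of elements of $\BB$ on which $\barD$ vanishes. By (D1), it is zero.

Thus $x$ divides $\prod_p\Delta_{s_i\gamma_p}$. By unique factorization, some $\gamma_p$ equals $\omega_i$. This contradicts our assumption.
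\end{proof}

\begin{prop}\label{propkey}
The vector $b$ has an admissible index.
\end{prop}

\begin{proof}
Let $\Sigma$ be the set of positive roots $\eta$ such that $(\gamma_p,\eta)\le0$ for all $p$, with strict inequality for some $p$. Monotonicity implies that
\begin{equation}\label{first}
(\gamma_1,\eta)<0\ \Longrightarrow\ \eta\in\Sigma .
\end{equation}
It also implies that, for positive roots $\eta_1$ and $\eta_2$,
\begin{equation}\label{coclosed}
\eta_1+\eta_2\in\Sigma\ \Longrightarrow\ \eta_1\in\Sigma\ \text{ or }\ \eta_2\in\Sigma .
\end{equation}
To see this, suppose that neither root is in $\Sigma$. Some $\gamma_p$ is negative on one of them, say on $\eta_1$. Since $\eta_1\notin\Sigma$, some $\gamma_q$ is positive on $\eta_1$, hence negative on $\eta_2$. Since $\eta_2\notin\Sigma$, some $\gamma_t$ is positive on $\eta_2$, hence negative on $\eta_1$. Monotonicity for $\eta_2$ gives $t<q$, while monotonicity for $\eta_1$ gives $q<t$. This proves \eqref{coclosed}.

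Call a simple root \emph{good} if it lies in $\Sigma$ and is either orthogonal to $\alpha$ or large.

\smallskip
\textbf{Step 1: if $\alpha_j$ is good, then $j$ is admissible.} Since $\alpha_j\in\Sigma$, we have $m'_{\alpha_j}=-(\mu',\alpha_j)>0$. If $\alpha_j\perp\alpha$, then \eqref{tangent} gives $m_{\alpha_j}=m'_{\alpha_j}$. If $\alpha_j$ is large, it gives $m_{\alpha_j}=m'_{\alpha_j}-k\ge a_{\alpha_j}-k>0$. In both cases Corollary~\ref{cortangent} yields
$$\eps_j(b)=m_{\alpha_j}=-(\mu,\alpha_j)>0 .$$
The cycle $Z$ has type $\lambda=\sum_p\gamma_p^+=\eps^*(b')$. Hence $\eps^*_j(b')\le\eps_j^*(b)\le(\lambda,\alpha_j)=\eps_j^*(b')$. Therefore $\eps_j(b)+\eps_j^*(b)=(\lambda-\mu,\alpha_j)$, as required.

\smallskip
We now assume that no simple root is good, and derive a contradiction.

\smallskip
\textbf{Step 2: every large root lies in $\Sigma$.} As $\gamma_1$ is not dominant, $(\gamma_1,\alpha_j)<0$ for some $j$, and $j\ne i$. By \eqref{first}, $\alpha_j\in\Sigma$. Since $\alpha_j$ is not good, it is a small element of $R$.

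Suppose that $\ell_1=0$. Then $\alpha_j+\alpha\in\Sigma$ by \eqref{first}, so $(\gamma_p,\alpha_j)\le-\ell_p$ for all $p$. This gives $a_{\alpha_j}=\ell>k$, which is impossible. Hence $\ell_1>0$, and so $a_{\alpha_j}(1)>0$.

If $\beta'$ is large, Proposition~\ref{propA3}(1) now gives $a_{\beta'}(1)>0$. So $(\gamma_1,\beta')<0$, and $\beta'\in\Sigma$.

\smallskip
\textbf{Step 3: some root of $\Sigma\cap\Phi_+^\perp$ has smaller height than every large root.} By Lemma~\ref{lemlarge}, we can choose a large root $\beta'$ of minimal height. It lies in $\Sigma$ and is not good, so it is not simple. Write it as a sum of two positive roots. Their pairings with $\alpha$ are at least $-1$ and add up to $-1$. So $\beta'=\beta+\delta$ with $\beta\in R$ and $\delta\in\Phi_+^\perp$. By minimality, $\beta$ is small. We claim that $\delta\in\Sigma$.

Since $a_\beta<a_{\beta'}$, there is $q$ such that $a_\beta(q)<a_{\beta'}(q)\le\ell_q$. By \eqref{abeta},
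$$(\gamma_q,\delta)<0\qquad\text{and}\qquad(\gamma_q,\beta+\alpha)>0 .$$
Suppose that $(\gamma_p,\delta)>0$ for some $p$. Monotonicity for $\delta$ gives $p<q$. Monotonicity for $\beta+\alpha$ then gives $(\gamma_p,\beta+\alpha)\ge0$. Since $\beta'\in\Sigma$, we obtain
$$-\ell_p\le(\gamma_p,\beta)<(\gamma_p,\beta')\le0 .$$
By \eqref{abeta}, $a_\beta(p)>a_{\beta'}(p)$. This contradicts Proposition~\ref{propA3}(1), and the claim follows.

\smallskip
\textbf{Step 4: conclusion.} Let $\delta$ now be an element of minimal height in $\Sigma\cap\Phi_+^\perp$. By Step 3, every root of $R$ of smaller height than $\delta$ is small. The root $\delta$ is not simple, since otherwise it would be good. Choose $l\in I$ with $(\delta,\alpha_l)=1$. Then $l\neq i$, and $\delta-\alpha_l$ is a positive root.

If $\alpha_l\perp\alpha$, then $\alpha_l$ and $\delta-\alpha_l$ both lie in $\Phi_+^\perp$. One of them lies in $\Sigma$ by \eqref{coclosed}, which contradicts the minimality of $\delta$.

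So $\alpha_l\in R$ and $(\delta-\alpha_l,\alpha)=1$. The root $\eta=s_i(\delta-\alpha_l)=\delta-\alpha_l-\alpha$ then belongs to $R$, and $(\eta,\alpha_l)=1-2+1=0$. Both $\alpha_l$ and $\eta$ have smaller height than $\delta$, so they are small. By Proposition~\ref{propA3}(2), some $\gamma_p$ is positive on $\alpha+\alpha_l+\eta=\delta$. This contradicts $\delta\in\Sigma$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorems~\ref{main1} and~\ref{main2}}]
Proposition~\ref{propflag} proves the last assertion of Theorem~\ref{main1} and the implication (c)$\Rightarrow$(b). The implication (b)$\Rightarrow$(a) is clear.

We prove the following statement by induction on the height of the weight of $b$:
\begin{center}
\emph{a smooth element $b\ne1$ of $\BB$ has an admissible index and is a flag monomial.}
\end{center}
Choose $i$ with $k=\eps_i(b)>0$. By Corollary~\ref{cortangent}, $b'=\tilde e_i^{\,k}b$ is smooth. By induction it is a flag monomial, possibly equal to $1$. By Lemma~\ref{lemmonotone}, $b'$ is a product of flag minors $\Delta_{\gamma_p}$ for a monotone sequence $(\gamma_p)$. Let $\ell=\sum_p(\gamma_p,\alpha_i)$.

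If $k\ge\ell$, then $i$ is admissible by Lemma~\ref{lemreflect}. If $k<\ell$, then (S) holds, and Proposition~\ref{propkey} provides an admissible index.

In either case, let $j$ be an admissible index. The vector $\tilde e_j^{\,\eps_j(b)}b$ is smooth, hence a flag monomial by induction. Lemma~\ref{lemreflect}, applied with $j$, shows that $b$ is a flag monomial. This completes the induction and proves Theorem~\ref{main1}.

Now let $j$ be admissible for an arbitrary $b\in\BB$. By Corollary~\ref{cortangent}, Lemma~\ref{lemreflect} and Theorem~\ref{main1}, $b$ is smooth if and only if $\tilde e_j^{\,\eps_j(b)}b$ is smooth. The process of Theorem~\ref{main2} lowers the height, so it stops at a vector with no admissible index. By the statement just proved, such a vector is smooth if and only if it equals $1$. This proves Theorem~\ref{main2}.
\end{proof}

\section{Applications and perspectives}\label{secappl}

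Theorem~\ref{main1} and unique factorization give a geometric definition of the standard seeds.

\begin{corollary}
The flag minors are exactly the smooth elements of $\BB$ that are irreducible in $\CN$. A set of flag minors is contained in a standard seed if and only if its product is a smooth element of $\BB$.
\end{corollary}

In type $A$, the weights of two minors $\Delta_J,\Delta_{J'}$ form a monotone sequence if and only if every element of $J\setminus J'$ is smaller than every element of $J'\setminus J$. The standard seeds are the maximal strongly separated collections \cite{LZ}. So the smooth elements of $\BB$ are the products of pairwise strongly separated minors.

\begin{corollary}
An MV cycle of fundamental type $\omega_j$ is smooth at its base point if and only if its weight lies in $W\omega_j$.
\end{corollary}

\begin{proof}
Since $\eps^*$ is additive, a flag monomial in the image of $\Psi_{\omega_j}$ is equal to $\Delta_\gamma$ for some $\gamma\in W\omega_j$. Conversely, the extremal weight spaces of $V(\omega_j)$ are one-dimensional.
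\end{proof}

\begin{remark}
The polynomials $P_k=1/\barD(x_k^{\mathbf{i}})$ of \cite{Casbi,CL} are Euler classes of tangent spaces. By Proposition~\ref{propflag},
$$P_k=\prod_{q\le k}\beta_q^{-(w_k\omega_{i_k},\beta_q)} .$$
Their recursion \cite[Theorem 2]{CL} can be read off from this formula. Put $w=w_{k-1}$ and $i=i_k$, and consider the relation $ws_i\omega_i+w\omega_i=\sum_{j\sim i}w\omega_j$. All its terms are nonpositive on $\beta_q$ for $q<k$, and nonnegative on $\beta_q$ for $q>k$. On $\beta_k$, the two terms on the left take the values $-1$ and $1$, and those on the right vanish. Hence $P_kP_{k_-}=\beta_k\prod_lP_l$, where $k_-$ is the previous occurrence of $i$ and $l$ runs over the last occurrences before $k$ of the neighbours of $i$. Missing occurrences contribute $1$.
\end{remark}

\begin{example}\label{example}
For $SL_4$, the product $b=\Delta_{14}\Delta_{23}$ belongs to $\BB$ by \cite{BZ}, and
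$$\barD(b)=\frac1{\alpha_1\alpha_3(\alpha_1+\alpha_2)(\alpha_2+\alpha_3)} .$$
The two weights have opposite signs on $\alpha_1$, and the reverse pair of signs on $\alpha_3$. So neither order is monotone, and the cycle of $b$ is singular at its base point. Thus $\barD$ alone does not detect smoothness.
\end{example}

We leave two questions open.

\begin{Question}
If $b\in\BB$ and $\barD(b)$ is the inverse of a product of positive roots, is $b$ a product of flag minors, possibly from different standard seeds?
\end{Question}

\begin{Question}
Does Theorem~\ref{main1} hold in the non-simply-laced types? Our proof uses the simply-laced assumption in Proposition~\ref{proptangent}, where root strings have at most two elements, and in the reduction to type $A_3$.
\end{Question}

\end{document}
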